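\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TST}{\mathrm{TST}}
\newcommand{\TSTI}{\mathrm{TSTI}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Pat}{\mathrm{Pat}}

\begin{document}
\title{The quantifier prefixes decided by the Simple Theory of Types and $\NF$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the quantifier prefixes that are decided by the Simple Theory of Types with infinitely many atoms. This theory decides every sentence with a given prefix, whatever the types of the variables, if and only if the prefix or its dual has one of the following forms:
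\begin{itemize}
\item[(I)] $\exists x_1 \cdots \exists x_k \forall y_1 \cdots \forall y_l$,
\item[(II)] $\exists x_1 \cdots \exists x_k \forall y \exists z_1 \cdots \exists z_l$,
\item[(III)] $\exists x_1 \cdots \exists x_k \forall y_1 \forall y_2 \exists z$.
\end{itemize}
Hence the Simple Theory of Types with Infinity ($\TSTI$) decides all such sentences, and $\NF$ decides all stratified sentences of these forms. When the first block may have any length, the list is also exact for $\NF$, for $\TSTI$, and for every consistent recursively axiomatised extension of $\TSTI$.
\end{abstract}

\section{Introduction}

Dawar, Forster and McKenzie \cite{dfm} proved that $\TSTI$ decides a $\forall^*\exists^*$ sentence whenever its existential variables have pairwise distinct types, or all have the same type. They conjectured that no condition on the types is needed. They also noted that their proof works in the weaker theory $\TST_\infty$, whose models are the models of type theory with infinitely many atoms, and that the existence of a linear order of the universe is an independent sentence with three blocks of quantifiers.

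Rouvelas \cite{rou1, rou2} later found further decided classes, defined by monotonicity conditions on the types along the prefix. By work of Grishin, the sentences that use only two types are also decided (see \cite{mck}). All of these results restrict the types. Here we restrict only the quantifiers, as Friedman \cite{fri} and Maes \cite{mae} do for $\mathrm{ZF}$.

\begin{quote}{\bf Question}: For which prefixes $w$ does type theory decide every sentence with prefix $w$?\end{quote}

\noindent Call a prefix \emph{tame} if it or its dual lies in $\exists^*\forall^*$, $\exists^*\forall\exists^*$ or $\exists^*\forall\forall\exists$. Our answer has three parts, which are proved in Section \ref{Sec:Class}.
\begin{itemize}
\item $\TST_\infty$ decides exactly the tame prefixes.
\item Each of $\TSTI$ and $\NF$ decides the whole class $\exists^* w$ exactly when $\exists w$ is tame. No consistent recursively axiomatised extension decides any further such class.
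\item The individual prefixes decided by $\TSTI$ are the tame ones and at most finitely many others, all of the form $\exists^n\forall\exists\forall$ or its dual.
\end{itemize}
The case $\exists^*\forall^*$ is the conjecture of \cite{dfm}. It has a short proof, and most of the paper concerns three or more blocks. We do not determine the finite set in the third statement, and for $\NF$ we do not classify the prefixes whose first block has bounded length.

\section{Background and definitions}

Our metatheory is $\mathrm{ZFC}$. The language of type theory has a sort, or type, for each $i \in \mathbb{N}$, and atomic formulae $x^i = y^i$ and $x^i \in y^{i+1}$. Objects of type $0$ are called atoms.

\begin{definition}
$\TST$ consists of extensionality and full comprehension at every positive type. $\TST_\infty$ adds, for each $n$, the sentence saying that there are at least $n$ atoms. $\TSTI$ adds to $\TST$ the sentence saying that some set of atoms is Dedekind infinite.
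\end{definition}

Clearly $\TSTI \vdash \TST_\infty$. The \emph{full model} over a set $X$ has $\mathcal{P}^i(X)$ as its type $i$. If $\M \models \TST$ then $M_i$ denotes its type $i$, and $M_{-1} = \emptyset$. We identify $x \in M_{i+1}$ with a subset of $M_i$ and with its characteristic function, so that $x(u) = 1$ means $u \in x$. The subsets of $M_i$ that arise in this way are \emph{internal}. By comprehension, every set definable with parameters is internal. Finiteness and cardinality are meant in the sense of the metatheory unless we say otherwise.

\begin{definition}
A \emph{prefix} is a finite word in $\exists$ and $\forall$. Its \emph{dual} is obtained by exchanging the two letters. A theory \emph{decides} the prefix $w$ if it proves or refutes every prenex sentence with prefix $w$.
\end{definition}

A theory that decides $w$ also decides the dual of $w$ and every subsequence of $w$.

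\begin{lemma} \label{Words}
Let $w$ be a prefix that begins with $\exists$ and is not tame. Then either $w = \exists^n\forall\exists\forall$ for some $n \geq 1$, or $w$ has one of the following as a subsequence:
\begin{equation} \label{Six}
\exists\forall\forall\exists\exists, \quad \exists\forall\forall\forall\exists, \quad \exists\forall\forall\exists\forall, \quad \exists\forall\exists\exists\forall, \quad \exists\forall\exists\forall\forall, \quad \exists\forall\exists\forall\exists.
\end{equation}
\end{lemma}

\begin{proof}
There are at least three blocks. If $w = \exists^a\forall^b\exists^c$ then either $b = 2$ and $c \geq 2$, or $b \geq 3$, and we obtain the first or second word. If $w = \exists^a\forall^b\exists^c\forall^d$ and one of $b, c, d$ exceeds $1$, we obtain the third, fourth or fifth. With five or more blocks we obtain the last.
\end{proof}

A formula of set theory is \emph{stratified} if it comes from a typed formula by erasing the types while keeping distinct variables distinct. $\NF$ consists of extensionality and stratified comprehension. Let $T_{\NF}$ be the set of typed sentences whose erasures are theorems of $\NF$. This is a recursively enumerable theory. It extends $\TSTI$ because $\NF$ proves Infinity \cite{spe} (see \cite[Section 2]{dfm}), and it is consistent because $\NF$ is consistent \cite{hw}. We say that $\NF$ decides $w$ if $T_{\NF}$ does, that is, if $\NF$ decides every stratified sentence with prefix $w$.

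We quote two combinatorial results. The first is a case of the Finite Unions Theorem of Folkman, Rado and Sanders \cite[Section 3.4]{grs}.

\begin{theorem} \label{FU}
For every $m$ there is an $n$ with the following property. If the subsets of an $n$-element set are divided into at most $m$ parts, then there are three pairwise disjoint nonempty subsets whose seven nonempty unions lie in one part.
\end{theorem}

A \emph{domino system} $\D = \langle D, H, V \rangle$ consists of a finite nonempty set $D$ and relations $H, V \subseteq D^2$. A \emph{tiling} is a map $\tau: \mathbb{N}^2 \longrightarrow D$ with $(\tau(i,j), \tau(i+1,j)) \in H$ and $(\tau(i,j), \tau(i,j+1)) \in V$ for all $i, j$. It is \emph{periodic} if, for some $p \geq 1$, $\tau(i,j)$ depends only on $i$ and $j$ modulo $p$. The second result is Gurevich and Koryakov's strengthening of Berger's theorem \cite{gk}; see also \cite[Section 3.1]{bgg}.

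\begin{theorem} \label{Domino}
No recursive set contains every domino system that has a periodic tiling and omits every domino system that has no tiling.
\end{theorem}

\section{$\exists^*\forall^*$ sentences are decided} \label{Sec:Two}

In this section and the next two we fix models $\M, \N \models \TST_\infty$, a sentence $\exists \vec{x}\, \psi(\vec{x})$ whose types are at most $r$, and $\vec{a} \in \M$ with $\M \models \psi[\vec{a}]$. The quantifier-free matrix is denoted by $\theta$. Our aim is to find witnesses in $\N$. Since $\M$ and $\N$ are arbitrary, this shows that $\TST_\infty$ decides the sentence. Only types up to $r$ will be considered.

As in \cite[Section 3]{dfm}, we work downwards through the types to obtain a finite set $C$, containing $\vec{a}$, such that distinct members of $C_{i+1}$ differ on $C_i$. Here $C_i = C \cap M_i$. The members of $C$ are \emph{constants}, and the other elements of $\M$ are \emph{ordinary}.

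\begin{definition}
The \emph{colour} of $x \in M_i$ consists of the type $i$ and the set of formulae $x = c$, $c \in x$ and $x \in c$, with $c \in C$, that $x$ satisfies. The \emph{trace} of $x$ is its restriction to $C_{i-1}$.
\end{definition}

There are finitely many colours, the elements of each colour form an internal set, and the colour of an element determines its trace. The colours of ordinary elements are also called ordinary. A \emph{condition} at type $i$ is a finite partial function from type $i-1$ to $\{0,1\}$, and $x$ \emph{satisfies} it if $x$ extends it. Every condition is satisfied by infinitely many elements. In particular, every trace belongs to some ordinary colour.

We copy the constants into $\N$ and colour $\N$ by a simultaneous recursion on types. First choose distinct atoms $\hat{c} \in N_0$ for $c \in C_0$. Suppose that $\hat{c}$ has been defined for the constants of type at most $i$. Give $\hat{c}$ the colour of $c$, and call the other elements of $N_i$ ordinary. The trace of $x \in N_i$ is the function $c \mapsto x(\hat{c})$ on $C_{i-1}$.

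\begin{definition}
An \emph{admissible colouring} of $N_i$ gives each ordinary $x \in N_i$ an ordinary colour of type $i$ whose trace is that of $x$, in such a way that the elements of each colour form an internal set.
\end{definition}

Admissible colourings always exist. Once one has been chosen, we put
$$\hat{c} = \{ x \in N_i \mid \textrm{the colour of } x \textrm{ contains the formula } x \in c \} \quad \textrm{for } c \in C_{i+1}.$$
Then $\hat{c}$ has the trace of $c$, so $c \mapsto \hat{c}$ is injective and the recursion continues. Whenever we do not specify the colouring of a type, any admissible one may be used.

By construction, the colour of an element of $\N$ correctly describes its atomic relations to the elements $\hat{c}$. Say that tuples $\vec{u} \in \N$ and $\vec{u}\,' \in \M$ \emph{match} if corresponding entries have the same colour and the two tuples satisfy the same atomic formulae. For matching tuples,
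$$\N \models \theta[\hat{a}_1, \hat{a}_2, \ldots, \vec{u}] \textrm{ if and only if } \M \models \theta[a_1, a_2, \ldots, \vec{u}\,'].$$
It remains to choose colourings that produce enough matching tuples.

\begin{theorem} \label{ThI}
$\TST_\infty$ decides every $\exists^*\forall^*$ sentence.
\end{theorem}

\begin{proof}
Let $\tau$ be a trace at type $i$. Choose a condition $p \supseteq \tau$ in $\M$ that minimises the number of colours occurring infinitely often among the elements that satisfy $p$. Let $\kappa_{i,\tau}$ be one of these colours. It is ordinary and has trace $\tau$. By minimality, every condition whose domain is disjoint from that of $p$ is satisfied by infinitely many elements of colour $\kappa_{i,\tau}$. Let $Z$ be the union of the domains of the finitely many conditions $p$ chosen in this way.

Give each ordinary element of $N_i$ with trace $\tau$ the colour $\kappa_{i,\tau}$. Let $F$ be a finite set of ordinary elements of $\N$. We define an injection $h: F \longrightarrow \M \setminus Z$ one element at a time, in order of increasing type. For $x \in F \cap N_i$, consider the condition $h(u) \mapsto x(u)$, where $u \in F \cap N_{i-1}$. Its domain avoids $Z$, so infinitely many elements with the colour of $x$ satisfy it. Let $h(x)$ be one of them that is outside $Z$ and has not been used.

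Thus every tuple in $\N$ matches a tuple in $\M$. Since $\psi$ is universal, it holds of the copy of $\vec{a}$.
\end{proof}

\section{$\exists^*\forall\exists^*$ sentences are decided}

Now let $\psi = \forall x^n \exists y_1 \cdots \exists y_l\, \theta$, with $l \geq 1$. We will colour each $x \in \N$ like some $x' \in \M$ such that every small configuration around $x'$ can be reproduced around $x$. Let $q$ be the number of colours, and put
$$d = 2ql + 1, \qquad L = |C| + 2l + 1, \qquad t = d + L + 2q + l + 1.$$

\begin{definition}
A set $G \subseteq N_i$ is \emph{$(m,s)$-dense} over a condition $p$ if, for every condition $p'$ whose domain has at most $m$ points and is disjoint from that of $p$, at least $s$ members of $G$ satisfy $p \cup p'$.
\end{definition}

\begin{lemma} \label{Split}
Let $G \subseteq N_i$ be $(2l,2t)$-dense over $p$, and let $x \in N_{i+1}$. There are $e \in \{0,1\}$ and an extension $p_1$ of $p$ by at most $l$ points such that $\{ u \in G \mid x(u) = e \}$ is $(l,t)$-dense over $p_1$.
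\end{lemma}

\begin{proof}
Suppose that $e = 0$ and $p_1 = p$ fail. Then for some $p'$ with at most $l$ points, fewer than $t$ members of $G \setminus x$ satisfy $p \cup p'$. Take $e = 1$ and $p_1 = p \cup p'$.
\end{proof}

An \emph{embedding} of a finite set of ordinary elements of $\M$ is an injection into $\N$ that preserves colours, $\in$ and $\notin$.

\begin{definition}
Suppose that the types below $i$ have been coloured. Let $x \in N_i$ and $x' \in M_i$ be ordinary and have the same trace. If $i = 0$ then $x$ \emph{dominates} $x'$. If $i > 0$ then $x$ dominates $x'$ if there are ordinary $w \in N_{i-1}$ and $w' \in M_{i-1}$ with the following property. For every set $F$ of at most $l$ ordinary elements of $\M$ of type less than $i$, and every $Z \subseteq N_{i-1}$ with $|Z| \leq d$, there is an embedding $h$ of $F$ such that for all $u \in F \cap M_{i-1}$,
\begin{itemize}
\item[(i)] $x(h(u)) = x'(u)$,
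\item[(ii)] if $h(u) \in Z$ then $u = w'$ and $h(u) = w$.
\end{itemize}
\end{definition}

For fixed $x'$, $w'$ and $F$, this is a first-order requirement on $x$ and $w$. It depends only on the colours and membership relations in $F$, the values of $x'$ on $F$, and the position of $w'$ in $F$. There are finitely many possibilities for these data. Therefore the set of $x$ that dominate some element of a given colour is internal.

\begin{lemma} \label{Dominate}
There are admissible colourings such that for every $i \leq r$:
\begin{itemize}
\item[(a)] for each ordinary colour $\kappa$ of type $i$ there are disjoint internal sets $G_{\kappa,0}, G_{\kappa,1} \subseteq N_i$ of elements of colour $\kappa$, each $(2l+1, 2t)$-dense over the trace of $\kappa$ (read as a condition on the elements $\hat{c}$);
\item[(b)] every ordinary element of $N_i$ dominates an element of its own colour.
\end{itemize}
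\end{lemma}

Note that (a) lets us embed any set of at most $l+1$ ordinary elements, one element at a time in order of increasing type. For an element of colour $\kappa$, each of $G_{\kappa,0}$ and $G_{\kappa,1}$ offers at least $2t$ candidates with the required membership relations.

\begin{proof}
At type $0$, let the $G_{\kappa,\epsilon}$ be pairwise disjoint sets of $2t$ ordinary atoms, and give all remaining ordinary atoms one ordinary colour. Now suppose that the types up to $i$ have been coloured.

\medskip
\noindent\emph{The dense sets.} Let $R \in N_{i+1}$ be the union of the sets $G_{\kappa,1} \subseteq N_i$. Assign distinct numbers $j(\lambda, \epsilon) \in \{1, \ldots, 2q\}$ to the pairs consisting of an ordinary colour $\lambda$ of type $i+1$ and $\epsilon \in \{0,1\}$. Let $G_{\lambda,\epsilon}$ consist of the ordinary $x \in N_{i+1}$ that have the trace of $\lambda$ and satisfy
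$$|x \sd R| = L + j(\lambda, \epsilon).$$
These sets are internal and pairwise disjoint. They have the density required by (a), since a condition with at most $L$ points is satisfied by infinitely many solutions of this equation.

Each $x \in G_{\lambda,\epsilon}$ dominates every $x'$ of colour $\lambda$. Indeed, given $F$ and $Z$, embed $F$ so that each $u \in F \cap M_i$ of colour $\kappa$ goes into $G_{\kappa, x'(u)}$ and avoids $Z \cup (x \sd R)$. This is possible by the choice of $t$. Then $x(h(u)) = R(h(u)) = x'(u)$.

\medskip
\noindent\emph{Every ordinary $x \in N_{i+1}$ dominates some element.} At most one $c \in C_{i+1}$ has the trace of $x$. If there is one, choose $v \in N_i$ with $x(v) \neq \hat{c}(v)$; it is ordinary because the traces agree. Otherwise let $v \in N_i$ be any ordinary element. By (b), $v$ dominates some $v'$ of its own colour, with witnesses $w$ and $w'$. If $i = 0$ then $w$, $w'$ and the index $\sigma$ are to be omitted in what follows.

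Let $\kappa$ be an ordinary colour of type $i$ and let $\sigma \in \{0,1\}$. The set $G_{\kappa,0}$ is $(2l,2t)$-dense over the trace of $\kappa$ extended by $w \mapsto \sigma$. Lemma \ref{Split} gives a further extension $p_{\kappa,\sigma}$ and a value $e(\kappa,\sigma)$ such that
$$H_{\kappa,\sigma} = \{ u \in G_{\kappa,0} \mid x(u) = e(\kappa,\sigma) \}$$
is $(l,t)$-dense over $p_{\kappa,\sigma}$. Let $Z_0$ be the set of ordinary points in the domains of the $p_{\kappa,\sigma}$. Then $|Z_0| \leq 2ql + 1 = d$. Define $x' \in M_{i+1}$ by
$$x'(u) = \left\{ \begin{array}{ll}
x(\hat{u}) & \textrm{if } u \in C_i,\\
x(v) & \textrm{if } u = v',\\
e(\kappa, u(w')) & \textrm{if } u \neq v' \textrm{ has the ordinary colour } \kappa.
\end{array} \right.$$
This set has the trace of $x$. It is ordinary, because if $c$ exists then $x'(v') = x(v) \neq \hat{c}(v) = c(v')$.

We check that $x$ dominates $x'$ with witnesses $v$ and $v'$. Let $F$ and $Z$ be given. Apply the domination of $v'$ by $v$ to $Z_0$ and the part of $F$ of type less than $i$, obtaining an embedding $h$. If $v' \in F$, put $h(v') = v$. By (i), $h$ is still an embedding. Let $u$ be any other member of $F \cap M_i$, let $\kappa$ be its colour, and let $\sigma = u(w')$. The image of $u$ must satisfy the condition
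$$h(s) \mapsto u(s) \qquad (s \in F \cap M_{i-1}).$$
By (ii), its domain can meet that of $p_{\kappa,\sigma}$ only at $h(w') = w$, where both conditions take the value $\sigma$. So at least $t$ members of $H_{\kappa,\sigma}$ satisfy it. Let $h(u)$ be an unused one outside $Z \cup \{v\}$. Then $x(h(u)) = e(\kappa,\sigma) = x'(u)$. The resulting embedding of $F$ satisfies (i) and (ii) for $x$ and $x'$.

\medskip
\noindent\emph{The colouring.} Give the members of $G_{\lambda,\epsilon}$ the colour $\lambda$. Give any other ordinary $x \in N_{i+1}$ the first colour, in some fixed order, of an element that it dominates. This colouring is admissible and satisfies (a) and (b).
\end{proof}

\begin{theorem} \label{ThII}
$\TST_\infty$ decides every $\exists^*\forall\exists^*$ sentence.
\end{theorem}

\begin{proof}
Use the colourings of Lemma \ref{Dominate}, and let $x \in N_n$. If $x = \hat{c}$, let $x' = c$. Otherwise let $x'$ be an element of the same colour that $x$ dominates. Choose witnesses $y_1', \ldots, y_l'$ for $x'$ in $\M$, and let $F$ be the set of ordinary ones.

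If $x'$ is a constant, embed $F$ using (a). Otherwise embed the part of $F$ of type less than $n$ by domination, send $x'$ to $x$, and extend to the rest of $F$ using (a). In both cases, sending each constant $c$ to $\hat{c}$, we obtain a tuple $x, y_1, \ldots, y_l$ that matches $x', y_1', \ldots, y_l'$.
\end{proof}

\section{$\exists^*\forall\forall\exists$ sentences are decided}

Now let $\psi = \forall x \forall y \exists z^k\, \theta$. We begin with a variant of the similar colourings of \cite[Section 4]{dfm}. We say that $x$ \emph{splits} $A$ if $A \cap x$ and $A \setminus x$ are both nonempty.

\begin{definition}
The \emph{classes} of type $i$ are defined by recursion. The \emph{profile} of $x \in M_i$ lists $\min(2, |A \cap x|)$ and $\min(2, |A \setminus x|)$ for every class $A$ of type $i-1$. Partition $M_i$ by colour and profile, and then break each finite part into singletons. The resulting sets are the classes of type $i$.
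\end{definition}

There are finitely many classes, all internal. Each is a singleton or is infinite. Every constant forms a singleton class, and every constant of positive type is a union of classes.

\begin{lemma} \label{Classes}
Let $t \geq 4$. Each $N_i$ can be partitioned into internal sets $\hat{A}$, indexed by the classes $A$ of type $i$, so that:
\begin{itemize}
\item[(i)] $\hat{A}$ is a singleton if $A$ is, and has at least $t$ elements otherwise;
\item[(ii)] the members of $\hat{A}$ have the same profile, computed using the sets $\hat{B}$, as the members of $A$;
\item[(iii)] giving the members of $\hat{A}$ the colour of the members of $A$ is admissible, and $\widehat{\{c\}} = \{\hat{c}\}$ for $c \in C$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t_r = t$, and let $t_i$ be $t_{i+1}$ times the number of classes of type $i+1$. We obtain (i) at type $i$ with $t_i$ in place of $t$. At type $0$ this is immediate.

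Suppose that type $i$ has been treated. Since $t_i \geq 4$, the same profiles occur in $M_{i+1}$ and $N_{i+1}$. A profile that splits no class belongs to exactly one element of each model, and we pair these elements. Any other profile belongs to infinitely many elements of $M_{i+1}$, and so to at least one infinite class. It also belongs to at least $t_i$ elements of $N_{i+1}$, as one sees by transposing points of a split set $\hat{B}$. From these elements, allot one to each singleton class with this profile and $t_{i+1}$ to each infinite class with this profile. Allot the remainder to one of those infinite classes.

Finally, (iii) holds because profiles determine traces, and $\hat{c}$ is the only element with the profile of $c$.
\end{proof}

By (i) and (ii), every pair of elements of $\N$ matches a pair of elements of $\M$ taken from the corresponding classes.

\begin{theorem} \label{ThIII}
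$\TST_\infty$ decides every $\exists^*\forall\forall\exists$ sentence.
\end{theorem}

\begin{proof}
Let $q$ be the number of colours, and apply Lemma \ref{Classes} with $t = q + 5$. Call a variable \emph{low} if it has type $k-1$ and \emph{high} if it has type $k+1$. In each of four cases we colour $\N$ so that for all $x, y \in \N$ there are $x', y' \in \M$ with the following property: for every $z' \in M_k$ there is a $z \in N_k$ such that $x, y, z$ matches $x', y', z'$. This suffices.

\medskip
\noindent{\bf Case 1}: \emph{neither $x$ nor $y$ is low, and at most one is high.} We may assume that $x$ is not high. Use the colouring of Lemma \ref{Classes}, and take a matching pair $x', y'$ from the corresponding classes. If $z'$ is $x'$ or $y'$, let $z$ be $x$ or $y$ accordingly. Otherwise let $A$ be the class of $z'$. If $y$ is not high, any $z \in \hat{A} \setminus \{x,y\}$ will do, and (i) provides one. If $y$ is high, we need $z \in \hat{A} \setminus \{x\}$ with $y(z) = y'(z')$. By (ii), this equation has a solution in $\hat{A}$. If $x$ is a solution, then $x'$ and $z'$ are two points of $A$ at which $y'$ takes this value, so (ii) provides a second solution.

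\medskip
\noindent{\bf Case 2}: \emph{both are high.} Keep the colouring of Lemma \ref{Classes} up to type $k$. Let $A_1, \ldots, A_m$ be the infinite classes of type $k$. Let $b$ range over the unions of classes of type $k$, and let $\hat{b}$ be the corresponding union in $\N$.

We claim that there are pairwise disjoint nonempty finite sets $u_{j,1}, u_{j,2}, u_{j,3} \subseteq A_j$ such that, when each $v_j$ ranges over the eight unions of these three sets, the colour of
\begin{equation} \label{Perturb}
b \sd (v_1 \cup \cdots \cup v_m)
\end{equation}
depends only on $b$ and $J = \{ j \mid v_j \neq \emptyset \}$. To see this, choose finite sets $S_j \subseteq A_j$, each sufficiently large in terms of its predecessors. Apply Theorem \ref{FU} to $S_m, \ldots, S_1$ in turn. At stage $j$, classify the sets $v_j \subseteq S_j$ by the colour of (\ref{Perturb}), regarded as a function of $b$, of arbitrary $v_i \subseteq S_i$ for $i < j$, and of the eight values of $v_i$ for $i > j$. The number of parts is bounded independently of $S_j, \ldots, S_m$, so the theorem applies. At the end, replacing one nonempty $v_j$ by another never changes the colour. This proves the claim. Call the colour $\kappa(b, J)$.

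Fix points $p_j \in \hat{A}_j$. Each $x \in N_{k+1}$ has a unique expression
$$x = \hat{b}_x \sd (x_1 \cup \cdots \cup x_m) \quad \textrm{with } x_j \subseteq \hat{A}_j \setminus \{p_j\}.$$
Give $x$ the colour $\kappa(b_x, \{ j \mid x_j \neq \emptyset \})$. This is admissible, because (\ref{Perturb}) has the trace of $b$, and is a constant only when $J = \emptyset$ and $b \in C$.

Given $x$ and $y$, form $x'$ and $y'$ from $b_x$ and $b_y$ as follows. For each $j$, reverse the values of $b_x$ on $u_{j,1}$ if $x_j \setminus y_j \neq \emptyset$, of both sets on $u_{j,2}$ if $x_j \cap y_j \neq \emptyset$, and of $b_y$ on $u_{j,3}$ if $y_j \setminus x_j \neq \emptyset$. Then $x'$ and $y'$ have the colours of $x$ and $y$. Since $p_j \notin x_j \cup y_j$ and $A_j$ is infinite, every class $A$ of type $k$ satisfies
$$\{ (x(z), y(z)) \mid z \in \hat{A} \} = \{ (x'(z'), y'(z')) \mid z' \in A \}.$$
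So $x = y$ if and only if $x' = y'$, and every $z'$ has a suitable $z$.

\medskip
\noindent In the two remaining cases we may assume that $x$ is low. Keep the colouring of Lemma \ref{Classes} up to type $k-1$. The \emph{shape} of an element of type $k$, in either model, records whether it contains, misses or splits each class of type $k-1$. The same shapes occur in both models. The \emph{kind} of $z' \in M_k$ consists of its colour and its shape.

We give each $z \in N_k$ a kind with its own shape. A shape that splits no class belongs to one element of each model, so there is no choice. For any other shape, let $\delta_1, \ldots, \delta_s$ be the kinds with that shape, so that $s \leq q$, and fix a class $B$ that it splits. Give $z$ the kind $\delta_j$ if $|z \cap \hat{B}| = j + 2$ with $1 \leq j \leq s$, and the kind $\delta_1$ otherwise. Colour $z$ according to its kind. This is admissible, since shapes determine traces and constants split no class.

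For $a \in \hat{A}$, say that a kind $\delta$ \emph{allows} the equation $z(a) = \epsilon$ if the elements of kind $\delta$ in $\M$ take the value $\epsilon$ somewhere on $A$. Since the copy of every infinite class has at least $q + 5$ elements, we have:
\begin{itemize}
\item[($*$)] Any two equations allowed by $\delta$ that do not assign opposite values to the same point have a common solution of kind $\delta$ in $N_k$. They have at least two if $\delta$ splits some class.
\end{itemize}

\noindent{\bf Case 3}: \emph{$x$ is low and $y$ is not high.} Choose a matching pair $x', y'$, using corresponding classes below type $k$ and the same kind at type $k$. If $y$ has type $k$, this is done by choosing $y'$ first and using its shape to find $x'$. Let $z'$ have kind $\delta$. If $z' = y'$, take $z = y$. Otherwise use ($*$) to find $z$ of kind $\delta$ with $z(x) = z'(x')$, and with $z(y) = z'(y')$ if $y$ is low. We can ensure that $z \neq y$. If $\delta$ splits a class, there are two solutions. If it does not, then $z'$ is the only element of kind $\delta$ in $\M$, so neither $y'$ nor $y$ has kind $\delta$.

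\medskip
\noindent{\bf Case 4}: \emph{$x$ is low and $y$ is high.} In either model, let $\Pat(x,y)$ be the set of triples $(\textrm{colour of } z,\ z(x),\ y(z))$ as $z$ ranges over type $k$. Say that $y \in N_{k+1}$ \emph{covers} $y' \in M_{k+1}$ if they have the same trace and, for every $x \in N_{k-1}$, there is an $x'$ of the same colour with $\Pat(x',y') \subseteq \Pat(x,y)$. As $\Pat$ takes finitely many values, the set of $y$ that cover an element of a given colour is internal. It is therefore enough to show that $\hat{c}$ covers $c$, and that every ordinary $y$ covers an ordinary $y'$. We then give each ordinary $y$ the first ordinary colour of an element that it covers.

Fix $y \in N_{k+1}$. Call a kind $\delta$ \emph{diagonal} if there are a point $a_\delta$ in the copy of a class split by $\delta$, and $e_\delta \in \{0,1\}$, such that $y(z) \equiv z(a_\delta) + e_\delta \pmod 2$ for all $z \in N_k$ of kind $\delta$. If $\delta$ is not diagonal then there is an $e_\delta \in \{0,1\}$ such that:
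\begin{itemize}
\item[($**$)] Every equation allowed by $\delta$ has a solution $z$ of kind $\delta$ with $y(z) = e_\delta$.
\end{itemize}
For otherwise one allowed equation forces $y(z) = 1$ and another forces $y(z) = 0$. By ($*$), they assign opposite values to the same point, which makes $\delta$ diagonal.

Let $E = \{ a_\delta \mid \delta \textrm{ is diagonal} \}$, and choose an injection $a \mapsto a'$ of $E$ into $M_{k-1}$ that respects classes. For $z' \in M_k$ of kind $\delta$, put
$$y'(z') = \left\{ \begin{array}{ll}
z'(a_\delta') + e_\delta \bmod 2 & \textrm{if } \delta \textrm{ is diagonal},\\
e_\delta & \textrm{otherwise}.
\end{array} \right.$$
Each constant of type $k$ is alone in its kind, as is its copy, so $y'$ has the trace of $y$. Given $x$, let $x'$ be its image if $x \in E$. Otherwise let $x'$ be any member of the corresponding class outside the image of $E$. If $z'$ has a diagonal kind $\delta$, then ($*$) gives $z$ of kind $\delta$ with $z(x) = z'(x')$ and $z(a_\delta) = z'(a_\delta')$, so that $y(z) = y'(z')$. For the other kinds use ($**$). Hence $y$ covers $y'$.

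If $y = \hat{c}$ then no kind is diagonal and $y' = c$. Suppose that $y$ is ordinary. At most one constant $c$ has the trace of $y$, and we need only arrange that $y' \neq c$. If some kind $\delta$ is diagonal, fix $z'$ of that kind. It splits the class from which $a_\delta'$ is taken, so we can choose the injection in such a way that $y'(z') \neq c(z')$.

If no kind is diagonal, choose $z_0$ with $y(z_0) \neq \hat{c}(z_0)$, and choose $z_0'$ of the same kind. Both are ordinary. Redefine $y'(z_0')$ to be $y(z_0)$, so that $y' \neq c$. Since $E$ is empty, we may take each $x'$ to satisfy $z_0'(x') = z_0(x)$. The triple contributed by $z_0'$ is then also contributed by $z_0$, and $y$ still covers $y'$.
\end{proof}

\section{Sentences that are not decided}

In this section $a, b$ have type $0$, the variables $x, y$ have type $1$, and $U$ has type $2$. Expressions such as $a \in x \sd y$ abbreviate quantifier-free formulae.

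\begin{lemma} \label{Infinity}
$\TST_\infty$ does not decide $\exists\forall\exists\forall$.
\end{lemma}

\begin{proof}
Consider Tarski's formulation of infinity: there is a nonempty family of sets with no maximal member. It can be written as
$$\exists U \forall x \exists y \forall a\, [\, y \in U \land (x \in U \Rightarrow (x \neq y \land (a \in x \Rightarrow a \in y))) \,].$$
This holds in the full model over $\mathbb{N}$. It fails in the full model over every finite set, and so, by compactness, in some model of $\TST_\infty$.
\end{proof}

The next lemma uses the familiar parity colouring obtained from the Axiom of Choice, and a Fraenkel--Mostowski model with countable supports.

\begin{lemma} \label{Five}
$\TSTI$ decides none of the six prefixes in (\ref{Six}).
\end{lemma}

\begin{proof}
Let $\pi$ be the formula $(x \in U \Leftrightarrow y \notin U)$, and consider the following statements.
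\begin{itemize}
\item[(P)] There is a $U$ such that $\pi$ holds whenever $x \sd y$ is a singleton.
\item[(Q)] There is a $U$ such that every nonempty $x$ has a member $a$ for which $\pi$ holds with $y = x \setminus \{a\}$.
\end{itemize}
Clearly (P) implies (Q). Each of the following sentences is equivalent to (P):
\begin{align*}
&\exists U \forall x \forall y \exists a \exists b\, [\, x = y \lor \pi \lor (a \neq b \land a, b \in x \sd y) \,],\\
&\exists U \forall x \forall y \forall a \exists b\, [\, x = y \lor \pi \lor (a \neq b \land b \in x \sd y) \,],\\
&\exists U \forall x \forall a \exists y \forall b\, [\, \pi \land (b \in x \sd y \Leftrightarrow a = b) \,].
\end{align*}
Each of the following is equivalent to (Q):
\begin{align*}
&\exists U \forall x \exists y \exists a \forall b\, [\, (a \notin x \land b \notin x) \lor (a \in x \land \pi \land (b \in x \sd y \Leftrightarrow a = b)) \,],\\
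&\exists U \forall x \exists y \forall a \forall b\, [\, (a \notin x \land x = y)\\
&\hspace{8em} \lor (\pi \land (a \in y \Rightarrow a \in x) \land (a, b \in x \sd y \Rightarrow a = b)) \,],\\
&\exists U \forall x \exists a \forall y \exists b\, [\, x = y \lor (a \notin x \land b \in y \setminus x)\\
&\hspace{8em} \lor (a \in x \land (\pi \lor (a \neq b \land b \in x \sd y))) \,].
\end{align*}
In these three sentences the disjunct containing $a \notin x$ deals with $x = \emptyset$. In the last it does so by saying that $x$ has no proper subset. It now suffices to find models of $\TSTI + \mathrm{(P)}$ and of $\TSTI + \neg\mathrm{(Q)}$.

In the full model over $\mathbb{N}$, choose a representative of each class of sets modulo finite difference. The family of sets that differ from their representative at an even number of points witnesses (P).

Now let $S_0$ be uncountable. Let $S_{i+1}$ consist of the subsets of $S_i$ that have a countable support, that is, that are invariant under all permutations of $S_0$ fixing some countable set pointwise. A definable set is supported by the union of supports of its parameters, so this is a model of $\TST$. Every function from a countable set of atoms to itself is in the model, so it satisfies $\TSTI$. Let $U \in S_2$ have countable support $E$, and let $x$ be a countably infinite set of atoms disjoint from $E$. For each $a \in x$, some permutation fixes $E$ pointwise and maps $x$ onto $x \setminus \{a\}$. Hence $x \in U$ if and only if $x \setminus \{a\} \in U$, and (Q) fails.
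\end{proof}

Further axioms can settle (P) and (Q). We now show that this is of no help once the first block is allowed to grow.

\begin{lemma} \label{Coding}
Let $w$ be one of $\forall\forall\forall\exists$, $\forall\forall\exists\exists$ and $\forall\exists\forall$. From a domino system $\D$ one can compute a sentence $\phi_\D$ with prefix in $\exists^* w$ such that
\begin{itemize}
\item[(i)] if $\D$ has a periodic tiling then $\TSTI \vdash \phi_\D$,
\item[(ii)] if $\D$ has no tiling then $\TSTI \vdash \neg\phi_\D$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The first two prefixes.} The leading variables are $A, B$ of type $1$ and $U_d$ of type $2$, for $d \in D$. Call $x$ \emph{tiled} if it belongs to some $U_d$. We express the following:
\begin{itemize}
\item[(1)] the $U_d$ are pairwise disjoint, and neither $A$ nor $B$ is tiled;
\item[(2)] $\emptyset$ is tiled;
\item[(3)] if $x \in U_d$ and $a \in A \setminus x$, then $x \cup \{a\} \in U_{d'}$ for some $d'$ with $(d,d') \in H$; and likewise with $B$ and $V$ in place of $A$ and $H$.
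\end{itemize}
Statement (1) has the form $\forall x\, \alpha$ with $\alpha$ quantifier-free. Let $\beta$ be
$$a \in x \lor \bigwedge_{d \in D} \Big( x \in U_d \Rightarrow \big(a \in A \Rightarrow \!\!\bigvee_{(d,d') \in H}\!\! y \in U_{d'}\big) \land \big(a \in B \Rightarrow \!\!\bigvee_{(d,d') \in V}\!\! y \in U_{d'}\big) \Big).$$
Then (3) says that $\beta$ holds whenever $x \sd y = \{a\}$. Let $\mu$ be
$$\alpha \land [\, (x = y \land (x \textrm{ is tiled} \lor b \in x)) \lor (b \in x \sd y \land (a \neq b \lor \beta)) \,].$$
By considering the cases in which $x \sd y$ has no point, one point, or at least two, we see that each of
$$\forall x \forall y \forall a \exists b\, \mu \qquad \textrm{and} \qquad \forall x \forall y \exists a \exists b\, [\, \mu \land (x = y \lor a \in x \sd y) \,]$$
is equivalent to the conjunction of (1)--(3). Let $\phi_\D$ be the existential closure of the appropriate formula.

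Suppose that $\tau$ is a tiling with period $p$, and work in $\TSTI$. A Dedekind infinite set has disjoint infinite subsets $A$ and $B$. Let $U_d$ consist of the sets $x \subseteq A \cup B$ that are finite in the sense of the theory and satisfy $\tau(|x \cap A| \bmod p,\ |x \cap B| \bmod p) = d$. Then (1)--(3) hold, which proves (i).

Conversely, suppose that (1)--(3) hold in a model. Every finite subset of $A \cup B$ is tiled, so $A$ and $B$ are infinite. Choose pairwise distinct atoms $a_1, a_2, \ldots \in A$ and $b_1, b_2, \ldots \in B$. Let $\tau(i,j)$ be the $d$ such that $\{a_1, \ldots, a_i, b_1, \ldots, b_j\} \in U_d$. This is a tiling, which proves (ii).

\medskip
\noindent\emph{The prefix $\forall\exists\forall$.} We let a single set code an assignment to several variables. The idea is suggested by the undecidability of cylindric algebras in dimension three \cite{mad}. Consider an auxiliary language without equality that has four sorts, with one variable each: $\xi_0, \xi_1, \eta_0, \eta_1$. They stand for even and odd columns and rows. For $i, j \in \{0,1\}$, take the \emph{successor axioms}
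$$\forall \xi_i \exists \xi_{1-i}\, S_i(\xi_i, \xi_{1-i}), \qquad \forall \eta_j \exists \eta_{1-j}\, T_j(\eta_j, \eta_{1-j}),$$
and the universally quantified \emph{clauses}
\begin{align*}
&\textstyle\bigvee_{d \in D} P^d_{i,j}(\xi_i, \eta_j),\\
&\neg S_i(\xi_i, \xi_{1-i}) \lor \neg P^d_{i,j}(\xi_i, \eta_j) \lor \neg P^{d'}_{1-i,j}(\xi_{1-i}, \eta_j) && \textrm{for } (d,d') \notin H,\\
&\neg T_j(\eta_j, \eta_{1-j}) \lor \neg P^d_{i,j}(\xi_i, \eta_j) \lor \neg P^{d'}_{i,1-j}(\xi_i, \eta_{1-j}) && \textrm{for } (d,d') \notin V.
\end{align*}
Any model of these axioms yields a tiling: follow the successor axioms to obtain a sequence of columns and a sequence of rows, and choose a tile at each crossing using the first clause. A tiling with period $p$ yields a finite model, whose sorts are the even and odd residues modulo $2p$.

The leading variables of $\phi_\D$ are $U$, a variable $A_s$ of type $1$ for each sort $s$, an atom $p_R$ for each relation symbol $R$, and an atom $q_K$ for each axiom $K$. Let $\gamma$ say that the $p_R$ and $q_K$ are all distinct and lie outside every $A_s$, and that $a$ lies in at most one $A_s$. Say that $x$ \emph{names} $K$ if $q_K$ is the only one of the atoms $q_{K'}$ in $x$, and that $y$ names $R$ if $p_R$ is the only one of the atoms $p_{R'}$ in $y$. All of this is quantifier-free.

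For a symbol $R$ with argument sorts $s$ and $s'$, which are always distinct, let $\rho_R$ be
$$y \textrm{ names } R\ \land\ \big( a \in y \Leftrightarrow (a = p_R \lor a \in x \cap (A_s \cup A_{s'})) \big).$$
If $K$ is a clause, let $\theta_K$ be the disjunction of the formulae $\rho_R \land y \in U$, for $R$ occurring positively in $K$, and $\rho_R \land y \notin U$, for $R$ occurring negatively. If $K$ is the successor axiom for $R$, with universal sort $s$ and existential sort $s'$, let $\theta_K$ be
$$y \in U \land \big[\, a \in A_{s'} \lor \big( a \in y \Leftrightarrow (a = p_R \lor a \in x \cap A_s) \big) \,\big].$$
Let $\phi_\D$ be the existential closure of
\begin{equation} \label{AEA}
\forall x \exists y \forall a\, \Big[\, \gamma \land \bigwedge_K (x \textrm{ names } K \Rightarrow \theta_K) \,\Big].
\end{equation}

Suppose that values of the leading variables satisfy $\forall a\, \gamma$. They determine a structure whose sort $s$ consists of the internal subsets of $A_s$, and in which $R(u,v)$ means $\{p_R\} \cup u \cup v \in U$. A set $x$ codes the assignment $s \mapsto x \cap A_s$. Since $y$ names at most one symbol, the quantifier $\forall a$ distributes over the disjunction in $\theta_K$ when $K$ is a clause. So for a clause, $\exists y \forall a\, \theta_K$ says that the coded assignment satisfies $K$. For a successor axiom, it says that $R(x \cap A_s, v)$ holds for some $v \subseteq A_{s'}$. Each $x$ names at most one axiom, and for each $K$ every assignment is coded by some $x$ that names $K$. Thus (\ref{AEA}) holds if and only if the structure satisfies all the axioms. This proves (ii).

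For (i), take a finite model of the axioms. In any model of $\TSTI$, choose finite sets $A_s$ and atoms $p_R, q_K$ satisfying $\forall a\, \gamma$, with each $A_s$ large enough that $\mathcal{P}(A_s)$ maps onto sort $s$. Pull the relations back along these surjections. The axioms remain true because they do not use equality. The set $U$ that codes the new relations is finite, and hence internal.
\end{proof}

\section{The classification} \label{Sec:Class}

\begin{theorem} \label{Main}
$\TST_\infty$ decides a prefix if and only if it is tame.
\end{theorem}

\begin{proof}
Tame prefixes are decided by Theorems \ref{ThI}, \ref{ThII} and \ref{ThIII}. For the converse we may assume, by duality, that the prefix begins with $\exists$. Now apply Lemmata \ref{Words}, \ref{Infinity} and \ref{Five}.
\end{proof}

A proof in $\TST_\infty$ uses only finitely many axioms. So sentences with a tame prefix have the finitely generated model property of \cite{dfm}.

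\begin{corollary}
A sentence with a tame prefix has the same truth value in all models of $\TST$ with sufficiently many atoms, finite or infinite. This truth value is computable. \qed
\end{corollary}

\begin{theorem} \label{Dichotomy}
Let $T$ be a consistent recursively enumerable extension of $\TSTI$, and let $w$ be a prefix. The following are equivalent:
\begin{itemize}
\item[(i)] $\exists w$ is tame,
\item[(ii)] $T$ decides every sentence with prefix in $\exists^* w$,
\item[(iii)] the set of theorems of $T$ with prefix in $\exists^* w$ is recursive.
\end{itemize}
\end{theorem}

\begin{proof}
If $\exists w$ is tame then so is every prefix in $\exists^* w$, and (ii) follows from Theorem \ref{Main}. A search through proofs shows that (ii) implies (iii). If $\exists w$ is not tame then, by Lemma \ref{Words}, $w$ has one of $\forall\forall\forall\exists$, $\forall\forall\exists\exists$ and $\forall\exists\forall$ as a subsequence. After adding dummy quantifiers, the sentences $\phi_\D$ of Lemma \ref{Coding} have prefixes in $\exists^* w$. The set $\{ \D \mid T \vdash \phi_\D \}$ contains every system with a periodic tiling and omits every system with no tiling. By Theorem \ref{Domino} it is not recursive, so (iii) fails.
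\end{proof}

Taking $T = T_{\NF}$ gives the result for $\NF$.

\begin{corollary}
$\NF$ decides every stratified sentence with a tame prefix. It decides all stratified sentences with prefix in $\exists^* w$ if and only if $w$ lies in $\exists^*\forall^*$, $\exists^*\forall\exists^*$ or $\exists^*\forall\forall\exists$. \qed
\end{corollary}

\begin{corollary}
There is an $n_0 \geq 1$ such that $\TSTI$ decides a prefix if and only if it is tame, or it or its dual is $\exists^n\forall\exists\forall$ with $1 \leq n < n_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{Dichotomy} there is a least $n_0$ such that $\TSTI$ does not decide $\exists^{n_0}\forall\exists\forall$. It is positive because $\forall\exists\forall$ is tame. Now apply Theorem \ref{Main} and Lemmata \ref{Words} and \ref{Five}.
\end{proof}

The existence of $n_0$ comes from recursive inseparability, and the argument does not give its value.

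\end{document}
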